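\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Hessians and bubbling invariants]{The Hessian of multiple Green functions and the bubbling invariants of mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wang showed that, at a trivial critical point $a$ of the multiple Green function $G_n$ of a flat torus, the Hessian $H(a)$ and the bubbling invariant $D(a)$ satisfy $H(a)=(-1)^nc_aD(a)$ for some $c_a\ge0$. We evaluate $c_a$ in closed form for all $n$. We extend the relation to every compact Riemann surface, every set of singular sources and every critical point. Here $D(a)$ is replaced by a Hermitian form, which also gives the Morse index and the nullity. The scalar relation survives on tori with arbitrary integral sources and fails in every higher genus. Finally we find the normal form of $G_n$ at all degenerate trivial critical points. When $D(a)=0$, a second invariant governs both the quartic term of $G_n$ and the bubbling rate, and it is always negative.
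\end{abstract}
\maketitle

\section{Introduction}

Let $E=\C/(\mathbb Z\omega_1+\mathbb Z\omega_2)$, where $\omega_1=1$, $\omega_2=\tau$ and $b:=\im\tau>0$. Its Green function $G$ is given by $-\triangle G=\delta_0-1/b$ and $\int_EG=0$. We consider the mean field equation
\begin{equation}\label{mfe}
\triangle u+e^u=\rho\,\delta_0\quad\text{in }E.
\end{equation}
By a \emph{bubbling sequence} we mean a sequence of solutions with $\rho\to8\pi n$, $n\in\mathbb N$, and $\lambda:=\max_Eu\to\infty$. The index of the sequence is suppressed. Such a sequence concentrates at $n$ distinct points $a=\{a_1,\dots,a_n\}\subset E\setminus\{0\}$, which form a critical point of the \emph{multiple Green function}
\[
G_n(z_1,\dots,z_n)=\sum_{j<l}G(z_j-z_l)-n\sum_jG(z_j).
\]
Away from $a\cup\{0\}$, the function $u$ minus its mean value converges in $C^2_{\rm loc}$ to
\[
U_a(z):=8\pi\sum_jG(z-a_j)-8\pi nG(z);
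\]
see \cite{CLW,CC}. The critical point is \emph{trivial} if $a=-a$ as sets. Put $\mu_j=\lim_{z\to a_j}|z-a_j|^4e^{U_a(z)}$. The two quantities to be compared are
\begin{equation}\label{defD}
H(a):=\det D^2G_n(a),\qquad
D(a):=\lim_{\varepsilon\to0}\Big(\int_{E\setminus\bigcup B_\varepsilon(a_j)}e^{U_a}-\frac{\pi}{\varepsilon^2}\sum_j\mu_j\Big).
\end{equation}

\noindent\textbf{Theorem A.} \cite{CLW,CC} {\it If $\rho\ne8\pi n$ along a bubbling sequence, then $a$ is trivial and $e^\lambda(\rho-8\pi n)$ tends to a positive multiple of $D(a)$.}
\medskip

The map $a\mapsto B_a:=(2n-1)\sum\wp(a_j)$ identifies the trivial critical points with the roots of the Lam\'e polynomial $\ell_n(B)$. Our starting point is the following theorem of Lin and Wang.
\medskip

\noindent\textbf{Theorem B.} \cite{LW} {\it At a trivial critical point, $H(a)=(-1)^nc_aD(a)$ with a constant $c_a\ge0$, which is positive exactly when $B_a$ is a simple root of $\ell_n$.}
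\medskip

In \cite{LW} the constant is expressed through a minor of order $n-1$, and it is evaluated for $n\le2$. Chen and Lin \cite{CL21} later found the signs of $H$ on rectangular tori. For nontrivial critical points, Chen, Fu and Lin \cite{CFL} expressed $H$ through monodromy data, up to a positive factor depending on the point. Chen and Lin \cite{CL26} then proved that $(-1)^{n+1}H>0$ at all of them; see also Chou, Wang and Wu \cite{CWW}. For two sources and one blowup point, see \cite[\S6]{CZ}.

Theorem B leaves three questions. What is $c_a$? What becomes of the relation for other sources and other surfaces? What happens when $H(a)=0$? We answer them in this order. Put
\[
X(z):=\prod_{j=1}^n(\wp(z)-\wp(a_j)),
\]
and let $I_1,I_2$ be the periods of $X\,dz$ along $\omega_1,\omega_2$. If $a$ is trivial, then $e^{U_a}=e^c|X|^{-2}$ for a real constant $c$. We normalize $\ell_n$ as in \cite{LW}; see \eqref{logder}.

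\begin{theorem}\label{T1}
At every critical point $a$ of $G_n$,
\begin{equation}\label{HI}
H(a)=\frac{(-1)^n}{b}\Big(\frac{(2n)!}{(4\pi)^n}\Big)^2\im(\bar I_1I_2).
\end{equation}
If $a$ is trivial, then $H(a)=(-1)^nc_aD(a)$ with
\begin{equation}\label{ca}
c_a=\frac{e^{-c}}{16\,b}\Big(\frac{(2n)!}{(4\pi)^n}\Big)^2|\ell_n'(B_a)|^2.
\end{equation}
\end{theorem}

Next let $(M,ds^2)$ be a compact Riemann surface of genus $g$ with curvature $K$, Green function $G(x,y)$ and Robin function $R(x)=\lim_{y\to x}(G(x,y)+\frac1{2\pi}\log\operatorname{dist}(x,y))$. The equation
\[
\triangle u+e^u=2K+4\pi\sum_s\alpha_s\delta_{p_s},\qquad\alpha_s>-1,
\]
has mass $\int e^u=8\pi n$ when $\sum\alpha_s=2g-2+2n$, which we assume. The roles of $G_n$ and $U_a$ are played by
\begin{gather*}
G_\alpha(z)=\sum_{j<l}G(z_j,z_l)+\sum_j\big(\tfrac12R(z_j)-h(z_j)\big),\\
U_a(x)=8\pi\Big(\sum_jG(x,a_j)-h(x)\Big),
\end{gather*}
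where $h(x)=\frac12\sum\alpha_sG(x,p_s)+\frac1{4\pi}\int_MG(x,\cdot)K$. Let $a$ be a critical point of $G_\alpha$ and put $H(a)=\det D^2G_\alpha(a)$. We shall see that near each $a_j$ one has $e^{U_a}ds^2=|\phi|^2$, where $\phi$ is a meromorphic differential with a double pole and no residue.

Let $V_a$ be the space of meromorphic differentials $\beta$ on $M$, holomorphic outside $a$, such that
\[
\beta/\phi=\text{const}+O(x^3)\quad\text{in a coordinate $x$ centered at each }a_j.
\]
The constant may depend on $j$. Let $r(a)$ be the dimension of the subspace of exact differentials in $V_a$. The finite part of $\int_M|\beta|^2$, taken as in \eqref{defD}, defines a Hermitian form $\bD_a$ on $V_a$.

We call $a$ \emph{trivial} if $\phi$ can be chosen as a single meromorphic differential on $M$, that is, if $\sum\alpha_sp_s-2\sum a_j$ is a canonical divisor. Then $\phi\in V_a$, and the finite part $D(a)$ of $\int_Me^{U_a}$ equals $\bD_a(\phi,\phi)$. Below, $\ind$ and $\nul$ count negative and zero eigenvalues.

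\begin{theorem}\label{T2}
Let $a$ be any critical point of $G_\alpha$.
\begin{itemize}
\item[(1)] We have $\dim_\C V_a=g+r(a)$, and
\[
\ind D^2G_\alpha(a)=n+\ind\bD_a-r(a),\qquad
\nul D^2G_\alpha(a)=\nul\bD_a+r(a).
\]
\item[(2)] If $r(a)>0$, then $H(a)=0$. If $r(a)=0$ and $\beta_1,\dots,\beta_g$ is a basis of $V_a$, then, with $\delta\ne0$ given by \eqref{delta},
\[
H(a)=\frac{(-1)^n|\delta|^2}{(2\pi)^{2n}}\det\big(\bD_a(\beta_j,\beta_l)\big).
\]
\item[(3)] If $g=1$ and $a$ is trivial, then $H(a)=(-1)^nc_aD(a)$, where $c_a>0$ if $r(a)=0$ and $c_a=0$ otherwise. In each genus $g\ge2$ there is an example of a trivial critical point with $(-1)^nH(a)<0<D(a)$.
\end{itemize}
\end{theorem}

So Theorem B holds on a torus for any number of integral sources in any position, with no symmetry assumed.

We return to $G_n$. Write $q_{s,t}$ for a nondegenerate real quadratic form with $s$ positive and $t$ negative squares.

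\begin{theorem}\label{T3}
Let $a$ be a trivial critical point of $G_n$, and let $m$ be the multiplicity of $B_a$ as a root of $\ell_n$. If $D(a)\ge0$, then $m=1$ and hence $c_a>0$. In suitable smooth coordinates centered at $a$, the function $G_n-G_n(a)$ equals
\[
\begin{array}{ll}
q_{n,n}&\text{if }D(a)>0,\\
q_{n-1,n}-x^4\quad(x\in\R)&\text{if }D(a)=0,\\
q_{n-1,n+1}&\text{if }D(a)<0,\ m=1,\\
q_{n-2,n}+\re w^{m+1}\quad(w\in\C)&\text{if }D(a)<0,\ m\ge2.
\end{array}
\]
\end{theorem}

Thus the Hessian matrix determines the sign of $D(a)$ on every torus, including those where $c_a=0$. Nontrivial critical points are of type $q_{n-1,n+1}$, by Theorem \ref{T2} and the inequality of \cite{CL26} quoted above.

If $D(a)=0$, Theorem A does not decide the sign of $\rho-8\pi n$. In this case the periods of $f(z)=\int_0^zdz/X$ become real after multiplication by some $e^{i\theta}$, and we define
\begin{equation}\label{defD2}
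D_2(a):=-\frac{64\,e^{2c}}{|\ell_n'(B_a)|^2}\int_E|X|^2\big(\im e^{i\theta}f\big)^2\ <\ 0.
\end{equation}
The integrand is bounded and doubly periodic. The next theorem is the second order counterpart of Theorems A and B.

\begin{theorem}\label{T4}
Let $a$ be a trivial critical point of $G_n$, and put $\mu=\min_j\mu_j$.
\begin{itemize}
\item[(1)] If $D(a)=0$, there is an analytic curve $a(s)$ with $a(0)=a$ and $|a_j'(0)|^2=\mu_j$, along which $\nabla G_n=O(s^3)$ and
\[
G_n(a(s))=G_n(a)+\frac{D_2(a)}{16\pi^2}\,s^4+O(s^6).
\]
\item[(2)] If $D(a)=0$, every bubbling sequence with $\rho\ne8\pi n$ and blowup set $a$ satisfies
\[
\rho-8\pi n=\big(512\,\mu^{-2}D_2(a)+o(1)\big)e^{-2\lambda}.
\]
\item[(3)] If $B_a$ is a simple root, in particular if $D(a)\ge0$, then bubbling sequences with $\rho\ne8\pi n$ and blowup set $a$ exist. Two of them with the same values of $\rho$ eventually coincide.
\end{itemize}
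\end{theorem}

Hence bubbling at $a$ takes place from above $8\pi n$ if $D(a)>0$ and from below if $D(a)\le0$. For $H(a)\ne0$, part (3) is known; see \cite[Theorem B]{LW} and \cite{BJLY,CL21}. For $n=1$, compare \cite{LWmin}. We do not determine the number of bubbling branches at a multiple root.

The paper is arranged as follows. In \S\ref{s2} we collect facts on periods and Lam\'e curves. In \S\ref{s3} we compare the cofactors of the holomorphic part of the Hessian with a vector field on the Lam\'e curve. Their ratio is an entire function of $B$, and its limit at infinity is computed from a Bessel polynomial. In \S\ref{s4} we derive Theorem \ref{T2} from Riemann's bilinear relations. In \S\ref{s5} we use the flat metric $|dz/X|$ to show that multiple roots force $D(a)<0$. The case $D(a)=0$ is treated in \S\ref{s6}, which closes with a check of the constants for $n=1,2$.

\section{Periods and Lam\'e curves}\label{s2}

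A meromorphic differential $\beta$ without residues on $M$ has a class $[\beta]\in H^1(M,\C)$. With the cup product denoted by a dot, put
\[
\bD(\beta,\gamma)=\tfrac i2[\beta]\cdot\overline{[\gamma]},\qquad\text{so that}\quad\bD(\beta,\beta)=\re[\beta]\cdot\im[\beta].
\]
On $E$, in terms of periods, $[\beta]\cdot[\gamma]=\beta_1\gamma_2-\beta_2\gamma_1$ and $\bD(\beta,\beta)=\im(\bar\beta_1\beta_2)$. Riemann's first bilinear relation is
\begin{equation}\label{bil1}
[\beta]\cdot[\gamma]=2\pi i\sum\Res\Big(\gamma\int\beta\Big).
\end{equation}
Suppose that the only poles of $\beta$ are at the $a_j$, with principal parts $P_jx_j^{-2}dx_j$ in some holomorphic coordinates $x_j$. The second relation is
\begin{equation}\label{bil2}
\bD(\beta,\beta)=\lim_{\varepsilon\to0}\Big(\int_{M\setminus\bigcup\{|x_j|<\varepsilon\}}|\beta|^2-\frac\pi{\varepsilon^2}\sum_j|P_j|^2\Big),
\end{equation}
where $|\beta|^2=\frac i2\beta\wedge\bar\beta$. It follows from Stokes' theorem on the dissected surface, where the circle $|x_j|=\varepsilon$ contributes $\pi|P_j|^2\varepsilon^{-2}+O(\varepsilon^2)$; compare \cite[Theorem 3.4]{LW}. In particular $\bD_a$ is the restriction of $\bD$ to $V_a$.

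The following facts can be found in \cite{CLW}, \cite[\S2]{LW} and \cite[\S23.7]{WW}. We use the Weierstrass functions $\wp,\zeta,\sigma$ and the quasi-periods $\eta_1,\eta_2$. The \emph{Lam\'e curve} $Y_n$ consists of the sets $a$ of $n$ distinct points of $E\setminus\{0\}$ with
\begin{equation}\label{Yn}
\sum_{l\ne j}\big(\zeta(a_j-a_l)+\zeta(a_l)-\zeta(a_j)\big)=0,\qquad1\le j\le n.
\end{equation}
These are the sets for which $y_a=e^{z\sum\zeta(a_j)}\prod_j\sigma(z-a_j)/\sigma(z)$ solves a Lam\'e equation $y''=(n(n+1)\wp+B)y$, and then $B=B_a$. Each $B\in\C$ comes from exactly one pair $\pm a$. The function $X=X(z;B)$ is a polynomial in $\wp(z),B,g_2,g_3$, and
\begin{equation}\label{logder}
\frac{y_{\pm a}'}{y_{\pm a}}=\frac{X'\pm C}{2X},\qquad C=X'(a_j)\ \text{ for all }j,\qquad C^2=\ell_n(B).
\end{equation}
All critical points of $G_n$ lie on $Y_n$, and the trivial ones are the points with $C=0$. The roots of $\ell_n$ are simple for all but finitely many tori.

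The pair $\pm a$ depends continuously on $(B,\tau)$. Indeed, the values $\wp(a_j)$ do, and a limit of functions $y_a$ is a nonzero solution of the limit equation, so its zeros are simple. The point $a$ is holomorphic in $B$ where $C\ne0$, and holomorphic in $C$ near a simple root.

Choose lifts of the $a_j$ to $\C$ and put $\xi=\sum a_j$. Then $y_a(z+\omega_k)=e^{\nu_k}y_a(z)$, where
\begin{equation}\label{nu}
\nu_1=\sum_j\zeta(a_j)-\eta_1\xi,\qquad\nu_2=\tau\nu_1+2\pi i\xi.
\end{equation}
Let $\chi_k(B)$ be the integral of $dz/X$ along a cycle of class $\omega_k$, kept fixed locally in $B$. By \eqref{logder},
\begin{equation}\label{nuchi}
\nu_k\equiv\tfrac12C\chi_k\pmod{\pi i\mathbb Z}.
\end{equation}
A dot over a function of $B$ will denote $\p/\p B$. The period identities in the next lemma are in \cite[Lemmas 2.3 and 2.7]{CWW}. We also need their pointwise form.

\begin{lemma}\label{periods}
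Where $C\ne0$ we have $I_k=C\dot\nu_k$. At a root of $\ell_n$, with $\kappa:=\ell_n'(B)/4$ and $Z:=\dot X/(2X)$, we have
\begin{equation}\label{pointwise}
X=(XZ')'+\kappa/X,\qquad I_k=\kappa\chi_k.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi=(X'\pm C)/(2X)$ satisfies $\psi'+\psi^2=n(n+1)\wp+B$. Differentiating in $B$ and multiplying by $X$ gives $(X\dot\psi)'\pm C\dot\psi=X$. The average over the two signs is
\[
X=(XZ')'+\frac C2\,\p_B\frac CX=(XZ')'+\frac{\ell_n'}{4X}+\frac{\ell_n}2\,\p_B\frac1X.
\]
The last expression remains valid at the roots. Now integrate along the cycles.
\end{proof}

Let $a$ be trivial. Then $X$ is a constant multiple of $y_a^2$. By \cite[Lemmas 3.2 and 3.3]{LW},
\begin{equation}\label{cj}
\frac1X=\frac{c_j}{(z-a_j)^2}+O(1),\qquad c_j\ne0,\qquad\frac{da_j}{dC}(0)=\frac{c_j}2,
\end{equation}
where the last formula refers to a simple root. Thus $\mu_j=e^c|c_j|^2$, and \eqref{bil2} gives
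\begin{equation}\label{Dchi}
D(a)=e^c\im(\bar\chi_1\chi_2).
\end{equation}
The odd function $f=\int_0^zdz/X$ has $n$ simple poles per period parallelogram and a zero of order $2n+1$ at $0$. So it is not elliptic, and $(\chi_1,\chi_2)\ne(0,0)$.

\section{Proof of Theorem \ref{T1}: The constant $c_a$}\label{s3}

Put $F=-2\pi G_n$ and $\xi=\sum z_j$. The formula $-4\pi G_z=\zeta(z)-\eta_1z+2\pi i\,(\im z)/b$ of \cite[\S2]{LW} shows that locally
\begin{equation}\label{F}
F=\re\Phi+\frac\pi b(\im\xi)^2,\qquad
\Phi_j:=\frac{\p\Phi}{\p z_j}=\sum_{l\ne j}\zeta(z_j-z_l)-n\zeta(z_j)+\eta_1\xi,
\end{equation}
with $\Phi$ holomorphic. The left side of \eqref{Yn} equals $\Phi_j+\nu_1$, and its sum over $j$ vanishes identically. So $a\in Y_n$ if and only if $\Phi_j(a)$ is independent of $j$, and the common value is then $-\nu_1$.

Let $S=(\p\Phi_j/\p z_l)$ and $\one=(1,\dots,1)^T$. Put
\[
v=\operatorname{adj}(S)\one,\qquad J_1=-\det S,\qquad J_2=\tau J_1+2\pi i\,\one^Tv.
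\]
The Hessian of $F$ is the form $\re(x^TSx)+\frac{2\pi}b(\im\one^Tx)^2$ on $\C^n$. Its first term is given by the real linear operator $x\mapsto\overline{Sx}$, of determinant $(-1)^n|\det S|^2$. Its second term has rank one. For invertible $S$ this gives
\[
\det D^2F=(-1)^n|\det S|^2\Big(1-\frac{2\pi}b\re\one^TS^{-1}\one\Big).
\]
Therefore, for invertible $S$ and by continuity for all $S$,
\begin{equation}\label{HJ}
(2\pi)^{2n}\det D^2G_n=\frac{(-1)^n}b\im(\bar J_1J_2).
\end{equation}

We first compute the limit of $\det S$ in which $\zeta(z)$ is replaced by $1/z$. The device of conjugating such a matrix to a differential operator is classical; compare \cite{ABCOP}.

\begin{lemma}\label{bessel}
The system
\[
\Psi_j(x):=\sum_{l\ne j}\frac1{x_j-x_l}-\frac n{x_j}+1=0,\qquad1\le j\le n,
\]
has a solution with distinct nonzero entries such that, with $S_0=(\p\Psi_j/\p x_l)$,
\[
\prod_jx_j=(2n-1)!!,\qquad\sum_jx_j^{-2}=\frac1{2n-1},\qquad\det S_0=\frac{n!}{(2n-1)!!}.
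\]
\end{lemma}

\begin{proof}
Let $\mathcal Lp=xp''+2(x-n)p'-2np$. For a monic polynomial $p$ of degree $n$ with simple nonzero roots $x_j$,
\begin{equation}\label{Lp}
(\mathcal Lp)(x_j)/p'(x_j)=2x_j\Psi_j(x).
\end{equation}
The equation $\mathcal Lp=0$ has a monic solution $p=\sum_{j=0}^nt_jx^j$, determined by
\[
(j+1)(2n-j)\,t_{j+1}=-2(n-j)\,t_j.
\]
Thus $t_0=(-1)^n(2n-1)!!$, $t_1/t_0=-1$ and $t_2/t_0=(n-1)/(2n-1)$. The roots are nonzero, hence simple by the differential equation. They solve the system and satisfy the first two formulas.

Now vary the roots. We have $\delta p(x_j)/p'(x_j)=-\delta x_j$. Since $\mathcal Lp\equiv0$, the variation of \eqref{Lp} is $(\mathcal L\,\delta p)(x_j)/p'(x_j)=2x_j(S_0\,\delta x)_j$. So $-2\operatorname{diag}(x_j)S_0$ is conjugate to $\mathcal L$ acting on polynomials of degree less than $n$. In the monomial basis this operator is triangular, with diagonal entries $2(j-n)$, $0\le j<n$. Hence $\prod x_j\cdot\det S_0=n!$.
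\end{proof}

\begin{proposition}\label{JI}
On $Y_n$ we have $J_k=(-1)^{n-1}2^{-n}(2n)!\,I_k$ for $k=1,2$.
\end{proposition}

\begin{proof}
Both sides are symmetric and even in $a$, so they are continuous functions of $(B,\tau)$. We may therefore assume that $\ell_n$ has simple roots.

Where $C\ne0$, differentiating $\Phi_j=-\nu_1$ shows that the nonzero vector $(\dot a,\dot\nu_1)$ lies in the kernel of the $n\times(n+1)$ matrix $(S\mid\one)$. So does $(v,J_1)$, whose entries are, up to sign, the maximal minors of that matrix. Hence $(v,J_1)$ either vanishes or spans the kernel. In both cases
\[
(v,J_1)=\Gamma\,C\,(\dot a,\dot\nu_1),\qquad\Gamma=\frac{2n-1}C\sum_jv_j\wp'(a_j).
\]
The value of $\Gamma$ comes from $(2n-1)\sum\wp'(a_j)\dot a_j=1$. By \eqref{nu} and Lemma \ref{periods}, $J_k=\Gamma I_k$.

The function $\Gamma$ is symmetric and even in $a$. It is thus a holomorphic function of $B$ off the roots of $\ell_n$. Near a root $B_0$ it is $O(|B-B_0|^{-1/2})$, so $\Gamma$ is entire.

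The function $t\zeta(tx)$ is holomorphic in $t$ near $0$, with value $1/x$ at $t=0$. By Lemma \ref{bessel} and the implicit function theorem, the system
\[
\sum_{l\ne j}t\zeta(t(x_j-x_l))-nt\zeta(tx_j)+1=0
\]
has a holomorphic solution $x(t)$ issuing from the solution of that lemma. For small $t\ne0$ the point $a=tx(t)$ lies on $Y_n$. Also $B_a=t^{-2}(1+O(t))$, so these points account for all large $B$. As $t\to0$,
\[
t^{2n}J_1\to-\det S_0,\qquad t^{2n}I_1\to(-1)^n\prod_jx_j^{-2}.
\]
Thus $\Gamma\to(-1)^{n-1}n!\,(2n-1)!!=(-1)^{n-1}2^{-n}(2n)!$ as $B\to\infty$. By Liouville's theorem $\Gamma$ is constant.
\end{proof}

Formula \eqref{HI} follows from \eqref{HJ} and Proposition \ref{JI}. At a trivial critical point, \eqref{pointwise} and \eqref{Dchi} give $\im(\bar I_1I_2)=|\kappa|^2e^{-c}D(a)$. This yields \eqref{ca} and proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}: The Hermitian form $\bD_a$}\label{s4}

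\subsection*{The Hessian in terms of differentials}
By the Gauss--Bonnet formula, $\triangle U_z=2K$ away from the $z_j$ and the $p_s$. Write $ds^2=e^\psi|dx|^2$ near $a_j$. Then
\[
h_j(x;z):=U_z(x)+\psi(x)+4\log|x-z_j|
\]
is harmonic in $x$ near $a_j$. The function $\tilde G(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$ is symmetric, and $R(x)=\tilde G(x,x)+\psi(x)/4\pi$. Hence
\begin{equation}\label{grad}
8\pi\,\p G_\alpha/\p z_j=\p_xh_j(x;z)\big|_{x=z_j}.
\end{equation}
Write $h_j(\cdot\,;a)=2\re A_j$ with $A_j$ holomorphic. Then $e^{U_a}ds^2=|\phi|^2$ with $\phi=e^{A_j}(x-a_j)^{-2}dx$. By \eqref{grad}, criticality of $a$ means that $\phi$ has no residue at any $a_j$.

A primitive of $\phi$ therefore has a simple pole at $a_j$. We take a constant multiple of its reciprocal as the coordinate $x$, scaled so that $|dx|^2=ds^2$ at $a_j$. Now $\phi$ is a constant multiple of $x^{-2}dx$, and $h_j(\cdot\,;a)$ is constant.

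Let $W$ be the space of meromorphic differentials with at most double poles at the $a_j$, no other poles and no residues. Define $P,Q\colon W\to\C^n$ by the expansions
\[
\beta=\big(P_j(\beta)x^{-2}+Q_j(\beta)+O(x)\big)dx\quad\text{at }a_j.
\]
Then $\ker Q=V_a$, and $\ker P$ is the space of holomorphic differentials. By \eqref{bil1},
\begin{equation}\label{PQ}
[\beta]\cdot[\gamma]=2\pi i\big(Q(\beta)^TP(\gamma)-P(\beta)^TQ(\gamma)\big).
\end{equation}

For $v\in\C^n$, let $\delta_v$ denote the derivative along $z=a+sv$ at $s=0$, with $s$ real. The real function $\delta_vU$ is harmonic on $M\setminus a$, and it equals $4\re(v_j/x)+\delta_vh_j$ near $a_j$. So $\beta_v:=\p(\delta_vU)$ lies in $W$, has imaginary periods, and satisfies $P(\beta_v)=-2v$. A holomorphic differential with imaginary periods vanishes. Thus, if $W_\R\subset W$ denotes the differentials with real periods, $v\mapsto\beta_v$ is a real isomorphism onto $iW_\R$. It follows that $W=iW_\R\oplus\ker P$ and $\dim_\C W=n+g$.

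As $h_j(\cdot\,;a)$ is constant, applying $\delta_v$ to the right side of \eqref{grad} gives $Q_j(\beta_v)$. Therefore
\begin{equation}\label{hess}
D^2G_\alpha(a)(v,v')=\frac1{4\pi}\re Q(\beta_v)^Tv'=-\frac1{8\pi}\re Q(\beta_v)^TP(\beta_{v'}).
\end{equation}

\subsection*{Proof of (1)}
Put $r=r(a)$, and let $L$ be the image of $V_a$ in $H^1(M,\C)$. By \eqref{PQ}, $L$ is isotropic, so $\dim V_a\le g+r$. If $\beta\in V_a$ is exact, \eqref{PQ} shows that $P(\beta)$ annihilates $Q(W)$. Since $P$ is injective on exact differentials, $Q$ has rank at most $n-r$. Thus $\dim V_a=g+r$, and $L$ is Lagrangian.

The radical of $\bD$ on $L$ is then $L\cap\bar L$, so $\nul\bD_a=r+\dim_\C(L\cap\bar L)$. By \eqref{hess}, the kernel of the Hessian corresponds to $V_a\cap iW_\R$. This space has real dimension $2r+\dim_\C(L\cap\bar L)$, which gives the formula for the nullity.

For the index, consider on the real vector space $W$ the form
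\[
q(\beta,\gamma)=\re Q(\beta)^TP(\gamma)-\frac1{2\pi}\re[\beta]\cdot\im[\gamma].
\]
It is symmetric by \eqref{PQ}. We compute its signature $\sgn q$, the number of positive minus the number of negative eigenvalues, in two ways. Put $\Sigma=\sgn D^2G_\alpha(a)$. By \eqref{hess}, $q$ has signature $-\Sigma$ on $iW_\R$ and $\Sigma$ on $W_\R$.

The splitting $W=iW_\R\oplus\ker P$ is $q$-orthogonal, and $q$ is negative definite on $\ker P$. So $\sgn q=-\Sigma-2g$.

For any real symmetric form and any subspace $A$ one has $\sgn q=\sgn q|_A+\sgn q|_{A^\perp}$. To see this, divide by the radical and split off a maximal nondegenerate subspace of $A$. What remains of $A$ is isotropic, and passing to $A^\perp/A$ removes only hyperbolic planes. Here $W_\R^\perp=V_a$, because $P(W_\R)=\C^n$, and $q(\beta,\beta)=-\bD(\beta,\beta)/2\pi$ on $V_a$. So $\sgn q=\Sigma-2\sgn\bD_a$.

Thus $\Sigma=\sgn\bD_a-g$. Since $2\ind=2n-\nul-\Sigma$ for the Hessian, the formula for the index follows.

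\subsection*{Proof of (2)}
If $r>0$, the nullity is positive. Let $r=0$, so that $Q$ is onto. Take a $\bD$-orthonormal basis $\varphi_1,\dots,\varphi_g$ of $\ker P$. Choose $\gamma_l,\gamma_l'\in W$ such that $P(\gamma_l)$ and $Q(\gamma_l')$ both equal the $l$-th unit vector. Define $\delta\ne0$ by the equation in $\bigwedge^{n+g}W$
\begin{equation}\label{delta}
\varphi_1\wedge\dots\wedge\varphi_g\wedge\gamma_1\wedge\dots\wedge\gamma_n
=\delta\,\beta_1\wedge\dots\wedge\beta_g\wedge\gamma'_1\wedge\dots\wedge\gamma'_n.
\end{equation}
By \eqref{hess}, the Hessian operator is $v\mapsto\overline{Q(\beta_v)}/4\pi$. Therefore
\[
(-1)^n(2\pi)^{2n}H(a)=\det{}_\R\big(Q\circ(P|_{iW_\R})^{-1}\big)=\frac{\det_\R(Q,\re[\,\cdot\,])}{\det_\R(P,\re[\,\cdot\,])},
\]
where both maps in the quotient go from $W$ to $\C^n\oplus H^1(M,\R)$. On $\ker Q$ and on $\ker P$, isotropy gives $\re[\beta]\cdot\re[\gamma]=\im\bD(\beta,\gamma)$. Take Pfaffians. In any complex basis of either kernel, the real determinant of $\re[\,\cdot\,]$ is then a fixed nonzero constant times the Gram determinant of $\bD$. The change between the two bases in \eqref{delta} has real determinant $|\delta|^2$. So the quotient equals $|\delta|^2\det(\bD(\beta_j,\beta_l))$.

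\subsection*{Proof of (3)}
For $g=1$, apply (2), with $\beta_1=\phi$ when $r=0$.

For $g\ge2$, let $M$ be the curve $y^2=x(x^{2g}-1)$, and let $\phi=(x^g+t)\,dx/y$ with $t>0$ large. This differential has $2g$ simple zeros, which we take as the sources, with $\alpha_s=1$. Its only pole is a double one at $a=\infty$. So $a$ is a trivial critical point, with $n=1$. As $\bD(\phi,\phi)=t^2\int_M|dx/y|^2+O(t)$, we have $D(a)>0$.

The automorphism $(x,y)\mapsto(e^{2\pi i/g}x,e^{\pi i/g}y)$ permutes the sources and acts on $T_aM$ as a rotation of order $2g\ge4$. With an invariant metric $ds^2$, the Hessian at $a$ is therefore a scalar matrix. There is no function of degree one on $M$, so $r=0$, and the index is at least $1$ by (1). Thus the Hessian is negative definite and $(-1)^nH(a)<0$. \qed

\section{Multiple roots and the sign of $D(a)$}\label{s5}

From now on $a$ is a trivial critical point of $G_n$. We rescale $\phi$ to be $dz/X=df$, and define $j^*$ by $a_{j^*}=-a_j$ in $E$.

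\begin{lemma}\label{r}
If $B_a$ is a simple root, then $r(a)=0$. If it is a multiple root, then $r(a)=1$, the function $X$ has an odd elliptic primitive $h$, and $h\phi$ spans the exact part of $V_a$.
\end{lemma}

\begin{proof}
Let $h\phi\in V_a$. Then $h$ is elliptic, its only possible pole is at $0$ and has order at most $2n$, and $h'$ vanishes doubly at each $a_j$. So the elliptic function $h'/X$ has at most one simple pole, and is constant. Conversely, an elliptic primitive $h$ of $X$ gives $h\phi\in V_a$. Hence $\dim V_a=2$ if $I_1=I_2=0$, and $\dim V_a=1$ otherwise. By \eqref{pointwise}, the first case means $\kappa=0$. For odd $h$ the differential $h\phi$ is invariant under $z\mapsto-z$. This map acts as $-1$ on $H^1(E,\C)$, so $h\phi$ is exact.
\end{proof}

The metric $|\phi|$ on $E\setminus a$ is complete. It is flat except at $0$, where it has a cone angle $2\pi(2n+1)$. Eremenko, Gabrielov, Mondello and Panov \cite{EGMP} used this metric to study Lam\'e functions and the curves along which $D(a)=0$. The next lemma uses the polar domains of a meromorphic differential, as in \cite{HKK,Tahar}. We give a direct proof.

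\begin{lemma}\label{slits}
Let $z_j(w)$ be a branch of $f^{-1}$ at $w=\infty$ with $z_j(\infty)=a_j$, regarded as a map to $E$. If $D(a)\ge0$, each $z_j$ continues to an injective holomorphic map on the complement of a segment $K_j\subset\C$, and these $n$ maps have disjoint images.
\end{lemma}

\begin{proof}
Fix a large $R$. Call an open half-plane $\Pi$ \emph{admissible} if $z_j$ continues from $\Pi\cap\{|w|>R\}$ to a local isometry $\Pi\to E\setminus(a\cup\{0\})$. A nonempty intersection of two half-planes is convex and unbounded, so these continuations agree. They define $z_j$ on the union $\Omega_j$ of all admissible half-planes. The set $K_j=\C\setminus\Omega_j$ is compact and convex.

\emph{Step 1: the maps $z_j$ are injective with disjoint images.} Suppose $z_j(w)=z_l(w')$. The directions of the rays from $w$ that stay in $\Omega_j$ include a closed half-circle. The same holds for $w'$ and $\Omega_l$, so there is a common direction $e$. The curves $z_j(w+se)$ and $z_l(w'+se)$ both solve $dz/ds=eX(z)$, and thus coincide. Letting $s\to\infty$ gives $j=l$. Injectivity near $\infty$ then gives $w=w'$.

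\emph{Step 2: $K_j$ is a polygon or a segment, and its vertices go to $0$.} By completeness, $z_j$ extends continuously to the completion of $\Omega_j$ in its path metric. If $K_j$ were empty or a point, we would get a nonconstant holomorphic map $\mathbb P^1\to E$, which is impossible. At each boundary point of the completion, $\Omega_j$ contains an open half-disc. By Step 1 and the finiteness of the cone angle, only finitely many boundary points go to $0$.

Let $\Pi\subset\Omega_j$ be a half-plane whose boundary touches $K_j$. Suppose that the extension of $z_j|_\Pi$ to $\p\Pi$ omits $0$. Then $z_j|_\Pi$ continues as a local inverse of $f$ across the compact set $\p\Pi\cap\{|w|\le R\}$. This gives a larger admissible half-plane, which meets $K_j$, a contradiction. So every supporting line of $K_j$ contains one of the finitely many points above, and $K_j$ is their convex hull.

\emph{Step 3: counting angles.} Let $s_j\ge2$ be the number of vertices of $K_j$. The angles of $\Omega_j$ at these vertices add up to $\pi(s_j+2)$. By Step 1 they give disjoint sectors at $0$. Hence $\sum(s_j+2)\le4n+2$, that is,
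\begin{equation}\label{angles}
\sum_j(s_j-2)\le2.
\end{equation}
Suppose some $K_j$ has interior points. Since $f$ is odd, $K_{j^*}$ is a translate of $-K_j$. So either $j^*\ne j$ and $s_j=s_{j^*}\ge3$, or $K_j$ is centrally symmetric and $s_j\ge4$. In both cases \eqref{angles} is an equality. The closed sectors then fill a neighborhood of $0$, and only vertices go to $0$.

Each side of each $K_l$ (a segment has two) is mapped onto a geodesic loop at $0$. Across the initial part of this loop lies one of our sectors, whose edge continues as the same geodesic. So the loop is bordered on both sides by domains $z_l(\Omega_l)$. The union of the closures of these domains is therefore open as well as closed, and equals $E$. Now \eqref{bil2}, in the coordinates $1/w$, gives
\[
e^{-c}D(a)=-\sum_l\operatorname{area}(K_l)<0,
\]
contrary to the hypothesis.
\end{proof}

The next argument sums nonnegative energies over the slit planes. It is a flat analogue of the hemisphere arguments in \cite{MR,CWW}.

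\begin{proposition}\label{simple}
If $D(a)\ge0$, then $B_a$ is a simple root of $\ell_n$.
\end{proposition}

\begin{proof}
Suppose not, and let $h$ be as in Lemma \ref{r}. On $\C\setminus K_j$ put $h_j(w)=h(z_j(w))-h(a_j)$. This function is nonconstant and is $O(w^{-3})$ at infinity. It is square integrable near $K_j$, because $z_j$ is injective and $h\phi$ is holomorphic off $a$. So $h_j\in L^1\cap L^2$.

By Cauchy's theorem, the integral of $h_j$ vanishes along every line parallel to $K_j$ and disjoint from it. Hence its area integral over $\C$ is zero. As $h\phi$ is exact, \eqref{bil2} gives
\[
0=\bD(h\phi,h\phi)\ge\sum_j\lim_{R\to\infty}\int_{|w|<R}\big(|h(a_j)+h_j|^2-|h(a_j)|^2\big)=\sum_j\int_\C|h_j|^2>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} when $D(a)\ne0$]
The first assertion of the theorem is Proposition \ref{simple}. For $m=1$ the normal forms follow from Theorem \ref{T2}(1), Lemma \ref{r} and the Morse lemma.

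Let $m\ge2$. Then $D(a)<0$ and $r(a)=1$, so the Hessian has index $n$ and nullity $2$. Its kernel consists of the $v$ with $\beta_v\in\C\,h\phi$. The involution $\iota(z)_j=-z_{j^*}$ fixes $a$ and preserves $G_n$, and $U_{\iota z}(x)=U_z(-x)$. Since $h\phi$ is invariant under $x\mapsto-x$, the kernel is tangent to the fixed locus $N$ of $\iota$. The function $G_n$ is even in the directions normal to $N$, and its Hessian in those directions is nondegenerate. By the Morse lemma with parameters, $G_n$ is equivalent to the sum of $G_n|_N$ and a nondegenerate quadratic form.

Near $a$, the locus $N$ is a complex affine space on which $\xi$ is constant. By \eqref{F}, $G_n|_N=-\frac1{2\pi}\re\Phi|_N+\text{const}$. The critical points of $\Phi|_N$ near $a$ are exactly the trivial critical points of $G_n$ near $a$. So $a$ is an isolated critical point of $\Phi|_N$ of corank one. In holomorphic coordinates, $\Phi|_N$ is thus a constant plus $w^{m'+1}$ plus a sum of squares, where $m'$ is the Milnor number.

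Move $\tau$ slightly so that $\ell_n$ has simple roots. Then exactly $m$ trivial critical points lie near $a$. The Hessian of $G_n$ has nullity at most $1$ at each of them, so they are nondegenerate for the holomorphic function $\Phi|_N$. Thus $m'=m$.
\end{proof}

\section{The invariant $D_2(a)$ and the proof of Theorem \ref{T4}}\label{s6}

Suppose that $D(a)=0$. Then $\kappa=\ell_n'(B_a)/4\ne0$ by Proposition \ref{simple}. By \eqref{Dchi} we can choose $\theta$ so that both $T_k(B):=e^{i\theta}\chi_k(B)$ are real at $B=B_a$. Put $\kappa_0=e^{-2i\theta}\kappa$ and $d_2=e^{-2c}D_2(a)$.

\begin{proposition}\label{key}
If $D(a)=0$ and $B=B_a-t/\kappa_0+O(t^2)$ with $t$ real, then
\[
\im(\bar T_1T_2)=d_2t+O(t^2).
\]
Moreover $d_2=-\frac{2\pi}3\re\big(e^{4i\theta}\kappa^{-1}\sum_jc_j^2\big)$.
\end{proposition}

\begin{proof}
Use $w=e^{i\theta}f$ as a local coordinate on $E\setminus(a\cup\{0\})$. Its periods are real, so $Y=\im w$ is single valued. Put $q=e^{-2i\theta}X^2$. By \eqref{pointwise},
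\[
q=Z_{ww}+\kappa_0.
\]
By \eqref{cj}, $q=b_jw^{-4}+O(w^{-5})$ at $a_j$, where $b_j=e^{2i\theta}c_j^2$. Hence
\begin{equation}\label{Zexp}
Z=-\tfrac12\kappa_0w^2+(\text{affine function of }w)+\tfrac16b_jw^{-2}+O(w^{-3}).
\end{equation}
The numbers $\dot T_k$ are the periods of $-2Z\,dw$, which has no residues. So \eqref{bil1} gives
\begin{equation}\label{Tdot}
T_1\dot T_2-T_2\dot T_1=2\pi i\sum_j\Res_{a_j}(-2wZ\,dw)=\frac{2\pi i}3\sum_jb_j.
\end{equation}

Let $\mathcal E$ be the integral in \eqref{defD2}. It is the integral of $|q|^2Y^2$ against the area element of $w$. From $Y_w=1/(2i)$ one checks that
\[
|q|^2Y^2=\p_wN_1-\tfrac12\p_{\bar w}N_2,
\]
with the single valued functions
\[
N_1=\big(\tfrac{2i}3\kappa_0Y^3+Z_wY^2+iZY\big)\bar q,\qquad N_2=Z\big(\overline{Z_w}-2i\bar\kappa_0Y\big).
\]
Apply Stokes' theorem after removing the sets $|w|<\varepsilon$ at $0$ and $|w|>R$ at each $a_j$.

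At $z=0$ we have $Z=O(z^2)$, because $X$ is monic in $\wp$. Also $Z_w=O(z^2/w)$ and $q=O(z^2/w^2)$. So $wN_1$ and $wN_2$ tend to $0$, and this point contributes nothing.

At $a_j$, expand $N_1$ and $N_2$ in powers of $w$ and $\bar w$. By \eqref{Zexp}, their degrees in $\bar w$ are at most $-1$ and $0$ respectively. As $R\to\infty$, the boundary term of $\p_wN_1$ therefore tends to $\pi$ times the coefficient of $w^0\bar w^{-1}$ in $N_1$. This coefficient is $\kappa_0\bar b_j/12$. The boundary term of $\p_{\bar w}N_2$ tends to $\pi$ times the coefficient of $w^{-1}\bar w^0$ in $N_2$, which is $-\bar\kappa_0b_j/6$. Thus
\[
\mathcal E=\frac\pi6\re\Big(\bar\kappa_0\sum_jb_j\Big).
\]
Together with \eqref{Tdot} this gives
\[
\frac d{dt}\Big|_{t=0}\im(\bar T_1T_2)=-\frac{2\pi}3\re\frac{\sum b_j}{\kappa_0}=-\frac{4\mathcal E}{|\kappa|^2}=d_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(1) and of the remaining case of Theorem \ref{T3}]
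Let $a(s)\in Y_n$ be given by $C=2ie^{i\theta}s$, with $s$ real. Then $a_j'(0)=ie^{i\theta}c_j$ and $B=B_a-s^2/\kappa_0+O(s^4)$. By \eqref{nuchi}, $\nu_k=isT_k(B)$ up to an imaginary constant. Hence
\[
\re\nu_k=-s\im T_k=O(s^3),\qquad\frac{d\xi}{ds}=\frac{T_2-\tau T_1}{2\pi}+O(s^2).
\]
On $Y_n$, \eqref{F} and \eqref{nu} give
\[
2\frac{\p F}{\p z_j}=-\nu_1-\frac{2\pi i}b\im\xi=\frac ib\big(\re\nu_2-\bar\tau\re\nu_1\big)\quad\text{for all }j.
\]
So $\nabla G_n=O(s^3)$ along the curve. By Proposition \ref{key},
\[
\frac{dF}{ds}=\re\Big(2\frac{\p F}{\p z_1}\frac{d\xi}{ds}\Big)=-\frac s{2\pi}\im(\bar T_1T_2)+O(s^5)=-\frac{d_2}{2\pi}s^3+O(s^5).
\]
Thus $G_n(a(s))=G_n(a)+d_2s^4/(16\pi^2)+O(s^6)$. Replacing $s$ by $e^{c/2}s$ gives Theorem \ref{T4}(1).

By Theorem \ref{T2}(1), the Hessian has index $n$ and nullity $1$. The splitting lemma gives coordinates $(y,x)\in\R^{2n-1}\times\R$ with $G_n-G_n(a)=q_{n-1,n}(y)+\varphi(x)$. Along our curve $y=O(s^3)$, since $\nabla G_n=O(s^3)$. So $x'(0)\ne0$, and $\varphi$ vanishes to order exactly four, with negative leading coefficient. A change of $x$ gives $\varphi=-x^4$.
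\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(2) and (3)]
Let $a$ be any trivial critical point.

\emph{Step 1: the form of the solutions.} Write $\rho=8\pi\eta$ with $\eta=n+\epsilon$ and $|\epsilon|<\frac12$. The equation $y''=(\eta(\eta+1)\wp+B)y$ has solutions
\[
y_-=z^{-\eta}(1+\cdots),\qquad y_+=\frac{z^{\eta+1}}{2\eta+1}(1+\cdots),
\]
where the brackets are even power series. They are holomorphic in $(\epsilon,B)$, since $2\eta+1$ is not an even integer, and their Wronskian is $1$. Put $\hat f=y_+/y_-$. At $(\epsilon,B)=(0,B_a)$ we have $y_-^2=X$ and $\hat f=f$.

Let $u$ solve \eqref{mfe} with $\epsilon\ne0$. By Liouville's formula (see \cite{CLW}), $\frac12e^u|dz|^2$ is the pullback of the round metric by a developing map. The Schwarzian derivative of this map is $u_{zz}-\frac12u_z^2=-2(\eta(\eta+1)\wp+B)$ for some $B$, so it is a M\"obius function of $\hat f$. A turn around $0$ multiplies $\hat f$ by $e^{4\pi i\epsilon}\ne1$ and acts on the sphere as a rotation. The values $\hat f=0,\infty$ are therefore antipodal, and for some $t>0$,
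\begin{equation}\label{u}
e^u=\frac{8t|\hat f'|^2}{(1+t|\hat f|^2)^2}=\frac{8t}{(|y_-|^2+t|y_+|^2)^2}.
\end{equation}
In particular $u$ is even.

\emph{Step 2: the periodicity conditions.} Fix a branch of $\hat f$ on the triangle with vertices $0,\omega_1,\omega_2$, and put $\omega_3=\omega_1+\omega_2$. Near the midpoint $\omega_k/2$ of a side, $\hat f(\omega_k-z)=R_k(\hat f(z))$ for a M\"obius involution $R_k$. At $(0,B_a)$ we have $R_k(w)=\chi_k-w$ for $k=1,2$. So near this point
\[
R_k(w)=\frac{\hat\chi_k-w}{1-\psi_kw},\qquad k=1,2,
\]
with $\hat\chi_k,\psi_k$ holomorphic in $(\epsilon,B)$ and equal to $\chi_k,0$ at $(0,B_a)$.

A positive half turn around $0$ crosses three sides of the tiling by copies of the triangle. It gives $R_2R_3R_1=R_0$, where $R_0(w)=-e^{2\pi i\epsilon}w$. Since $R_3=R_2R_0R_1$ has trace zero,
\begin{equation}\label{trace}
e^{2\pi i\epsilon}=\frac{1-\psi_1\hat\chi_2}{1-\hat\chi_1\psi_2}.
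\end{equation}
For real $\epsilon$, \eqref{u} defines an even solution on $E$ exactly when $R_1,R_2,R_3$ preserve the metric $|dw|/(1+t|w|^2)$. As $R_0$ preserves it, only $R_1$ and $R_2$ need to be tested. The condition is
\begin{equation}\label{unit}
\psi_k=-t\,\overline{\hat\chi_k},\qquad k=1,2.
\end{equation}
Under \eqref{unit}, the right side of \eqref{trace} has modulus one. So $\epsilon$ is automatically real, and for small $t$,
\begin{equation}\label{mass}
\rho-8\pi n=8\arg\big(1+t\,\overline{\hat\chi_1}\hat\chi_2\big).
\end{equation}

For $\epsilon=0$, \eqref{logder} gives $\hat f=\frac2C\tanh\big(\frac C2\int_0^zdz/X\big)$. By the addition formula for $\tanh$,
\begin{equation}\label{eps0}
\hat\chi_k=\frac2C\tanh\frac{C\chi_k}2=\chi_k-\frac{\ell_n}{12}\chi_k^3+O(\ell_n^2),\qquad\psi_k=\frac{\ell_n}4\hat\chi_k\qquad(\epsilon=0).
\end{equation}

\emph{Step 3: the bubbling branch.} Let $B_a$ be a simple root. At $(0,B_a)$, \eqref{trace} gives $2\pi i\,d\epsilon=\chi_1d\psi_2-\chi_2d\psi_1$, and \eqref{eps0} gives $\p_B\psi_k=\kappa\chi_k$. So the differential of $(\epsilon,B)\mapsto(\psi_1,\psi_2)$ is injective there. By the implicit function theorem, for small real $t$ the system \eqref{unit} has a unique solution $(\epsilon(t),B(t))$ near $(0,B_a)$, and it is analytic in $t$. For $t>0$ we obtain solutions $u_t$ of \eqref{mfe}.

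As $t\to0$, \eqref{u} shows that $u_t$ blows up exactly at the zeros $a_j$ of $X$. By \eqref{cj} and the value of the Wronskian, the limit of $|y_+(a_j)|^2$ is $|c_j|$. Hence
\begin{equation}\label{tlambda}
e^\lambda=\frac{8+o(1)}{t\min_j|c_j|^2}=\frac{(8+o(1))\,e^c}{t\mu}.
\end{equation}

Conversely, take a bubbling sequence with $\rho\ne8\pi n$ and blowup set $a$. Its $C^2_{\rm loc}$ convergence to $U_a$, modulo constants, gives $B\to B_a$. Since $(\chi_1,\chi_2)\ne(0,0)$, \eqref{unit} then forces $t\to0$. So the sequence eventually lies on the branch $u_t$.

\emph{Step 4: the expansion of $\rho$.} By \eqref{mass} and \eqref{Dchi},
\[
\rho(t)-8\pi n=8e^{-c}D(a)\,t+O(t^2).
\]
Suppose $D(a)=0$. Then $\epsilon=O(t^2)$ and $\bar\chi_k=e^{2i\theta}\chi_k$ at $B_a$. So \eqref{unit} gives $B=B_a-t/\kappa_0+O(t^2)$. By \eqref{eps0},
\[
e^{i\theta}\hat\chi_k=T_k(B)+\tfrac t3T_k(B_a)^3+O(t^2).
\]
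The middle term is real. Proposition \ref{key} therefore gives $\im(\overline{\hat\chi_1}\hat\chi_2)=d_2t+O(t^2)$, and \eqref{mass} becomes
\[
\rho(t)-8\pi n=8d_2t^2+O(t^3).
\]
With \eqref{tlambda} this proves (2). Whether or not $D(a)$ vanishes, the analytic function $\rho(t)$ is nonconstant, hence strictly monotone for small $t>0$. This proves (3).
\end{proof}

\begin{example}[The cases $n=1,2$]
For $n=1$ we have $1/\kappa=c_1=2/\wp''(a)$. At a degenerate half period, Proposition \ref{key} gives $d_2=-\frac{2\pi}3\re(e^{4i\theta}c_1^3)$. On the other hand, the quartic Taylor term of $G_1=-G$ at $a$ is $-\frac1{48\pi}\re(\wp''(a)x^4)$. For $x=ie^{i\theta}c_1s$ this equals $d_2s^4/(16\pi^2)$, in agreement with Theorem \ref{T4}(1).

For $n=2$ we have $\ell_2(B)=\frac4{81}(B^2-3g_2)\prod_k(B+3e_k)$, where $e_k=\wp(\omega_k/2)$. Formula \eqref{ca} reads
\[
c_a=\frac{9\,e^{-c}}{64\,b\,\pi^4}\,|\ell_2'(B_a)|^2.
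\]
Let $a=\{q,-q\}$ with $\wp''(q)=0$. Then $B_a=6\wp(q)$ and $\ell_2'(B_a)=-4\wp(q)\wp'(q)^2$. So $c_a=9e^{-c}|\wp(q)|^2|\wp'(q)|^4/(4b\pi^4)$, which is the value found by direct computation in \cite[Example 4.2]{LW}.

The root is multiple only when $g_2=0$. Then $\wp(q)=0$ and $\eta_1=\pi/b$, and the formula for $D(a)$ in that example gives $D(a)=-4\pi^2e^c/(b|\wp'(q)|^4)$. This is negative, as Theorem \ref{T3} requires.
\end{example}

\end{document}
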